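# The heat equation with relay hysteresis beyond transversality

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $u_t=\Delta u+\mathcal H(u)$ in $\mathbb R^d$, where at each point the relay $\mathcal H$ switches from $h_1>0$ to $-h_2\le0$ when $u$ reaches $0$. For $h_2>0$ we prove that no solution exists once a nondegenerate maximum of $u$ rises to the threshold, however irregular the switching set may be. We then give a pointwise switching law under which the problem is well posed through such tangencies. Its solution is the limit of the lattice model when $h_2=0$, and for every $h_2$ when the thresholds carry a vanishing disorder larger than the squared mesh size. In these cases we obtain the conjectured density and speed of the "rattling" pattern in every dimension.

## 1. Introduction

### 1.1 Previous results

The model goes back to Hoppensteadt and Jäger [11]. Alt [1] and Visintin [14] proved existence for set-valued relays, leaving uniqueness and continuous dependence open.

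Well-posedness is known under *transversality*, which requires $\nabla u\ne0$ where switching occurs. See [7, 8] for $d=1$, and Curran's result for $d\ge2$, reported in [4]. For a one-dimensional Liesegang model, [5] proves uniqueness conditional on spatial or temporal transversality.

Without transversality, Apushkinskaya, Tikhomirov and Uraltseva [2] showed for $d=1$ that no solution described by a phase interface exists. They list well-posedness in this case as open.

Gurevich and Tikhomirov [9] asked why the problem becomes ill posed, how to amend it, and how the solution then behaves. They discretized space, with data $-cn^2$, and observed *rattling*: a fraction
$$\theta=\frac{h_1}{h_1+h_2}$$
of the nodes switch, at times $t_n\sim an^2$, with $a$ independent of $h_2$. Two conditional results are known, both for $d=1$.

- For $h_2=0$, [9] proves $t_n=an^2+O(\sqrt n)$, provided finitely many inequalities hold. These were checked numerically for sample parameters.
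- For $h_2>0$, [10] identifies $\theta$ and $a$ under three assumptions: the switching nodes are quasi-uniform, $t_n=an^2+O(n)$, and $t_n-t_k\ge\epsilon_0(n^2-k^2)$ for $|k|<n$ and $n$ large.

### 1.2 Solutions

Put $\lambda=h_1+h_2$, $\mathcal L=\partial_t-\Delta$, $Q_T=\mathbb R^d\times(0,T)$ and $v^\pm=\max(\pm v,0)$. Let $P_t$ be the heat semigroup and $p$ its kernel. We call $v$ *subcaloric* if $\mathcal Lv\le0$ in distributions.

The initial datum $\varphi\in C^1(\mathbb R^d)$ always has at most quadratic growth and satisfies $\Delta\varphi\in L^\infty$. For measurable $f:Q_T\to[-h_2,h_1]$, set
$$u(t)=P_t\varphi+\int_0^tP_{t-s}f(s)\,ds,\qquad M(x,t)=\max_{0\le s\le t}u(x,s).$$

**Definition.** The pair $(u,f)$ is a *weak solution* if

- **(W1)** $f=h_1$ a.e. on $\{M<0\}$, and $f=-h_2$ a.e. on $\{M>0\}$;
- **(W2)** $\mu:=-\partial_tf$ is a nonnegative measure on $Q_T$ that vanishes on $\{u<0\}$.

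A weak solution is *binary* if $f\in\{h_1,-h_2\}$ a.e. It is *inelastic* if
$$f\ge0\quad\text{a.e. on }\{M=0\}.\tag{1.1}$$

Weak solutions correspond to Visintin's completed relay. Solutions of the original relay equation are binary, whether the relay switches on reaching the threshold or on exceeding it.

Condition (1.1) is the proposed amendment: touching the threshold may turn the source off, but only crossing it may reverse its sign. This law is pointwise and rate independent.

As in [9], the lower threshold is $-\infty$. A finite negative lower threshold would be inactive for short times.

### 1.3 New results

**Theorem 1 (ill-posedness).** *Let $h_2>0$ and $d\ge1$.*

*(a) Suppose $\varphi$ is $C^2$ near a strict local maximum $x_0$, with $\varphi(x_0)=0$ and $-h_1<\Delta\varphi(x_0)<0$. Then there is no binary solution on $Q_T$, for any $T>0$.*

*(b) For $\varphi=-c|x|^2$ with $0<2dc<h_1$, there is a continuum of weak solutions on every $Q_T$, all with $f\in\{h_1,-h_2\}$ off $\{u=0\}$.*

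So merely allowing the value $0$ at the threshold does not restore well-posedness.

Let $H(s)=h_1,\,0,\,-h_2$ for $s<0$, $s=0$, $s>0$ respectively, and put $w_0=\Delta\varphi+H(\varphi)$. Call $\varphi$ *admissible*, with *rising set* $N$, in either of two cases.

- **(G)** $N=\mathbb R^d$ and $w_0\ge0$ a.e.
- **(L)** $N$ is a bounded open set containing $\{\varphi=0,\nabla\varphi=0\}$, and $w_0\ge0$ a.e. in $N$. For some $\delta>0$, the set $\{|\varphi|\le\delta\}$ is compact and $w_0\ge\delta$ a.e. within distance $\delta$ of $\partial N$.

Transverse data correspond to $N=\emptyset$. Inside $N$ the contact may be arbitrarily degenerate. In particular, the tangencies of Theorem 1(a) are allowed.

**Theorem 2 (well-posedness).** *Let $\varphi$ be admissible. There is exactly one inelastic solution on $Q_T$, for all $T$ in case (G) and all small $T$ in case (L). It satisfies*
$$u_t\ge0,\qquad f=H(u)\qquad\text{in }N\times(0,T).\tag{1.2}$$
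*Solutions for two admissible data with the same $N$ satisfy $\|u-\tilde u\|_\infty\le2\|\varphi-\tilde\varphi\|_\infty$ on their common time interval.*

*In case (G) with $\varphi\le0$, the solution is independent of $h_2$ and solves the obstacle problem*
$$U\le0,\qquad \mathcal LU=h_1\mathbf 1_{\{U<0\}},\qquad U(0)=\varphi.\tag{1.3}$$

Next consider the lattice $\varepsilon\mathbb Z^d$, with nearest-neighbour Laplacian $\Delta_\varepsilon$ and thresholds $0\le\beta_x\le\delta_\varepsilon$, where $\delta_\varepsilon\to0$:
$$\dot u^\varepsilon=\Delta_\varepsilon u^\varepsilon+f^\varepsilon,\qquad f^\varepsilon(x,t)=h_1-\lambda\mathbf 1_{\{t\ge t_x\}},\qquad u^\varepsilon(0)=\varphi .$$
Here $t_x\in[0,\infty]$ is the first time at which $u^\varepsilon(x,t)=\beta_x$. The model of [9] has $\beta_x\equiv0$.

A switching node $x$ is *$L$-crowded* if another node $y$ has $|x-y|\le L\varepsilon$ and $|t_x-t_y|\le L\varepsilon^2$.

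**Theorem 3 (continuum limit).** *Let $\varphi\le0$ tend to $-\infty$ at infinity, with $\Delta\varphi\ge-h_1$ and $D^2\varphi$ bounded and uniformly continuous. Assume one of the following.*

1. *$h_2=0$.*
2. *$\beta_{\varepsilon n}=\delta_\varepsilon\zeta_n$, where $\delta_\varepsilon/\varepsilon^2\to\infty$, however slowly. Here $(\zeta_n)$ is almost any sample of i.i.d. atomless variables in $[0,1]$, or $\zeta_n$ is the fractional part of $\alpha\cdot n$ with $1,\alpha_1,\dots,\alpha_d$ rationally independent.*
3. *For every $L$, each fixed ball contains $o(\varepsilon^{-d})$ nodes that are $L$-crowded.*

*Then $u^\varepsilon\to U$ locally uniformly and $f^\varepsilon\to h_1\mathbf 1_{\{U<0\}}$ weak-star, where $U$ is the solution (1.3).*

**Theorem 4 (rattling laws).** *In Theorem 3, let $\varphi=-c|x|^2$ with $0<2dc<h_1$. Let $a>0$ be the unique root of*
$$\int_0^\infty\frac{e^{-s}\,ds}{(1+4as)^{d/2}}=1-\frac{2dc}{h_1}.\tag{1.4}$$
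*In every ball, the fraction of nodes that ever switch tends to $\theta$. For every $\eta>0$, all but $o(\varepsilon^{-d})$ of these nodes satisfy $\bigl|t_x-a|x|^2\bigr|\le\eta$.*

For $d=1$, (1.4) is equivalent to the equation for $a$ in [9].

**What is not proved.** For identical thresholds and $h_2>0$, the rattling laws remain conditional on hypothesis 3. That hypothesis follows from the third assumption of [10] alone, so the other two are unnecessary. Some hypothesis is needed in Theorem 3: if $\varphi=0$ on a ball and $\beta_x\equiv0$, the whole ball switches at once. We do not prove the exact periodicity or the error terms conjectured in [9]. Nor do we treat tangencies near which $u_t$ changes sign.

**Idea.** The velocity $w=u_t$ solves $\mathcal Lw=-\mu$. The danger is that switching makes $w$ negative, so that $u$ rebounds from the threshold. We show that rebounds can occur only on flat pieces of the contact set, where diffusion plays no role and $w=f$. A related inelastic contact problem for a viscoelastic string is studied in [13].

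## 2. The velocity is bounded

We use the following standard facts.

- $u\in W^{2,1}_{q,\rm loc}$ for all $q<\infty$, $|u-\varphi|\le Ct$, and $|\nabla u-\nabla\varphi|\le C\sqrt t$.
- $f=0$ a.e. on $\{u=0\}$, and $\Delta\varphi=0$ a.e. on $\{\varphi=0\}$.
- Bounded subcaloric functions obey the maximum principle and have gradient in $L^2_{\rm loc}$. Uniformly bounded families of them are precompact in $L^1_{\rm loc}$.

Let $(u,f)$ be any weak solution and $w=u_t$. For a.e. $x$, take $f(x,\cdot)$ nonincreasing and right-continuous. Then $d\mu=d\mu_x(t)\,dx$, where $\mu_x$ has mass at most $\lambda$. By (W1) and (W2), $\mu$ is carried by the closed set
$$\Gamma=\{u=M=0\}.$$
With $w_*=\Delta\varphi+f(\cdot,0+)$, Duhamel's formula gives
$$w=P_tw_*-G\mu,\qquad G\mu(x,t)=\int_{s<t}p(x-y,t-s)\,d\mu(y,s).\tag{2.1}$$
By dominated convergence, $w(\cdot,t)\to w_*$ in $L^1_{\rm loc}$ as $t\to0$. For fixed $\rho>0$, the contribution of $\{|y-x|\ge\rho\}$ to $G\mu(x,t)$ is at most
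$$\lambda\int_{|y|\ge\rho}\sup_{s\le t}p(y,s)\,dy,\quad\text{which tends to $0$ as }t\to0.\tag{2.2}$$

**Lemma 5.** *We have $|w|\le C$ a.e. and $G\mu\le C$ everywhere, where $C$ depends only on $d$, $\lambda$ and $\|\Delta\varphi\|_\infty$.*

*Proof.* The upper bound on $w$ follows from (2.1). For the lower bound we use difference quotients, as in [2, 3].

Extend $u$ by $\varphi$ for $t<0$. Then $u-\varphi$ is the heat potential of the bounded function $f+\Delta\varphi$. Since $\|\partial_t^2p(\cdot,t)\|_1\le Ct^{-2}$, splitting the time integral at $2s$ gives
$$|u(x,t+s)+u(x,t-s)-2u(x,t)|\le Cs .$$
If $(x,\tau)\in\Gamma$, then $u(x,\tau-s)\le0=u(x,\tau)$. Hence
$$\ell_\sigma(x,\tau):=\sup_{0<s\le\sigma,\ \tau+s<T}\frac{u^-(x,\tau+s)}{s}\le C\qquad\text{on }\Gamma .$$

The quotient $w_\sigma=(u(\cdot,t+\sigma)-u(\cdot,t))/\sigma$ is bounded and satisfies
$$\mathcal Lw_\sigma=-\sigma^{-1}\mu_x((t,t+\sigma]).\tag{2.3}$$
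Moreover,
$$w_\sigma^-(x,t)\le\ell_\sigma(x,\tau)\qquad\text{if }(x,\tau)\in\Gamma\text{ and }t<\tau\le t+\sigma,\tag{2.4}$$
because then $u(x,t)\le0$. So $w_\sigma\ge-C$ wherever the right side of (2.3) is nonzero. The same bound holds at $t=0$. The maximum principle gives $w_\sigma\ge-C$ everywhere, and hence $w\ge-C$.

Thus $G\mu\le C$ a.e., and everywhere by lower semicontinuity. ∎

It follows that $|\Delta u(\cdot,t)|\le C$ for every $t$. The interpolation inequality $\|\nabla D\|_\infty^2\le C\|D\|_\infty\|\Delta D\|_\infty$ then yields
$$|\nabla u(\cdot,t+s)-\nabla u(\cdot,t)|\le C\sqrt{|s|}.\tag{2.5}$$
For $z=(x,\tau)$, let $\mathcal C_r(z)=B_r(x)\times(\tau-r^2,\tau+r^2)$. Evaluating $G\mu$ at $(x,\tau+2r^2)$ gives
$$\mu(\mathcal C_r(z))\le Cr^d\qquad\text{whenever }\mathcal C_{2r}(z)\subset Q_T.\tag{2.6}$$

## 3. Absence of rebounds

Put $F(v)=\frac12(v^-)^2$.

**Proposition 6.** *Let $(u,f)$ be a weak solution and $O\subset Q_T$ an open set. Suppose that either the solution is inelastic, or it is binary and $\operatorname{ess\,sup}_Ow<h_1$. Then $F(w)$ is subcaloric in $O$.*

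*Proof.* **Step 1: a defect measure.** By (2.3) and the chain rule,
$$\mathcal LF(w_\sigma)+|\nabla w_\sigma^-|^2=w_\sigma^-\,\sigma^{-1}\mu_x((t,t+\sigma]).$$
Since $w$ is bounded and subcaloric, $\nabla w\in L^2_{\rm loc}$. So $w_\sigma\to w$ and $\nabla w_\sigma\to\nabla w$ in $L^2_{\rm loc}$. The left side therefore converges in distributions to
$$\nu:=\mathcal LF(w)+|\nabla w^-|^2.$$
By Fubini and (2.4), $0\le\nu\le\ell\mu$, where $\ell=\lim_{\sigma\downarrow0}\ell_\sigma$. Thus $\nu=\gamma\mu$ with $0\le\gamma\le\ell$. It suffices to show that $\gamma=0$ $\mu$-a.e. in $O$.

**Step 2: typical points.** We claim that at $\mu$-a.e. $z_0=(x_0,\tau_0)$, with $\gamma_0=\gamma(z_0)$,
$$r^{-d}\int_{\mathcal C_r(z_0)}|\nabla w|^2\to0,\qquad r^{-d}\int_{\mathcal C_r(z_0)}|\gamma-\gamma_0|\,d\mu\to0\qquad(r\to0),\tag{3.1}$$
$$\int_{t>\tau_0,\ |x-x_0|<1}p(x-x_0,t-\tau_0)\,d\mu(x,t)<\infty.\tag{3.2}$$

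For any Radon measure $m$ and open set $\Omega\subset Q_T$, Vitali's covering lemma and (2.6) give
$$\mu\Bigl\{z\in\Omega:\ \limsup_{r\to0}r^{-d}m(\mathcal C_r(z))>\eta\Bigr\}\le C\,m(\Omega)/\eta .$$
Take $m=|\nabla w|^2dx\,dt$. The set where the limsup is positive is Lebesgue-null, so it lies in open sets of arbitrarily small $m$-measure. This proves the first limit in (3.1).

Next take $m=|\gamma-\tilde\gamma|\mu$, with $\tilde\gamma$ continuous and close to $\gamma$ in $L^1_{\rm loc}(\mu)$. The usual proof of Lebesgue's differentiation theorem gives the second limit.

Finally, integrate the left side of (3.2) against $d\mu(z_0)$ over $B_R\times(0,T)$. The result is at most $\int_{B_{R+1}\times(0,T)}G\mu\,d\mu$, which is finite by Lemma 5. This proves the claim.

**Step 3: blow-ups.** Fix such a point $z_0\in\Gamma$ with $0<\gamma_0\le\ell(z_0)$. Set
$$u^r(y,s)=r^{-2}u(x_0+ry,\tau_0+r^2s),\qquad w^r=\partial_su^r,\qquad f^r=\mathcal Lu^r,\qquad\mu^r=-\mathcal Lw^r .$$
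Every sequence $r\to0$ has a subsequence along which $w^r\to W$ boundedly and in $L^1_{\rm loc}(\mathbb R^{d+1})$. The limit has four properties.

- By the first part of (3.1), $W=W(s)$ is independent of $y$. It is nonincreasing, and $\mu^r\to-W'(s)\,dy$.
- By (3.2), $\mu^r(B_R\times(1/R,R))\to0$ for each $R$. Indeed, on the corresponding shrinking set the kernel in (3.2) is at least $c_Rr^{-d}$. So $W$ equals a constant $W_+$ for $s>0$.
- By (2.5) and Lemma 5, $u^r(y,s)-u^r(y,0)\to\int_0^sW$ locally uniformly. Since $u^r(0,s)\le0=u^r(0,0)$ for $s<0$, we get $W(0-)\ge0$. Also $W_+=\lim u^r(0,1)$.
- We have $\mathcal L\bigl(F(w^r)+\gamma_0w^r\bigr)=(\gamma^r-\gamma_0)\mu^r-|\nabla(w^r)^-|^2$, where $\gamma^r$ is the rescaled density. The right side tends to $0$ by (3.1). So $F(W)+\gamma_0W$ is constant.

Consequently $F(W_+)+\gamma_0W_+\ge0$. This means that $W_+\ge0$ or $W_+\le-2\gamma_0$.

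Hence every limit point of the continuous function $u(x_0,\tau_0+s)/s$, as $s\downarrow0$, lies in $(-\infty,-2\gamma_0]\cup[0,\infty)$. These limit points form an interval, which contains $-\ell(z_0)<0$. Therefore
$$\limsup_{s\downarrow0}\frac{u(x_0,\tau_0+s)}{s}\le-2\gamma_0,\qquad\text{and}\qquad W_+\le-2\gamma_0\ \text{ for every blow-up.}\tag{3.3}$$

**Step 4: the blow-ups are flat.** By (3.3), $W$ jumps at $s=0$. So every point $(y,0)$ is a limit of points of $\operatorname{supp}\mu^r\subset\{u^r=0\}$. Since $w^r$ is bounded, there are $y_r\to y$ with $u^r(y_r,0)\to0$.

Because $\Delta u(\cdot,\tau_0)$ is bounded, $D^2u(\cdot,\tau_0)$ is locally in BMO. Hence on each ball $B_R$ we can write $u^r(\cdot,0)=\pi_r+e_r$, where $\pi_r$ is a polynomial of degree at most $2$ and $e_r$ is bounded in $W^{2,q}(B_R)$, with $q>d$.

The $\pi_r$ are bounded at the points $y_r$, for every $y\in B_R$, so their coefficients are bounded. Thus $u^r(\cdot,0)$ is precompact in $C(\overline{B_R})$, and every limit vanishes. It follows that $u^r\to\int_0^sW$ locally uniformly, and
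$$f^r\rightharpoonup W.\tag{3.4}$$

**Step 5: rebounds lie on flat graphs.** For integers $k\ge1$ and $j\ge0$, let $\Sigma_{k,j}$ consist of the points $(x,\tau)\in\Gamma$ with $j\le k\tau\le j+1$, $\tau+1/k<T$, and
$$u(x,\tau+s)\le-s/k\qquad\text{for }0\le s\le1/k .$$
By (3.3), these sets cover $\mu$-almost all of $\{\gamma>0\}$.

Take $(x,\tau)$ and $(x',\tau+s)$ in $\Sigma_{k,j}$, with $s\ge0$. The function $u(\cdot,\tau+s)-u(\cdot,\tau)$ is at most $-s/k$ at $x$ and is nonnegative at $x'$. By (2.5),
$$s\le Ck^2|x-x'|^2.\tag{3.5}$$
So $\Sigma_{k,j}$ is the graph of a function $\tau(x)$.

Let $A$ be the set of $x$ for which $\mu_x$ has an atom at $\tau(x)$. Since $d\mu=d\mu_x\,dx$, $\mu$-a.e. point of $\Sigma_{k,j}$ lies above a Lebesgue density point of $A$.

**Step 6: conclusion.** Suppose $\nu(O)>0$. Choose $z_0\in O\cap\Sigma_{k,j}$ as in Step 3, with $x_0$ a density point of $A$.

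Suppose the solution is inelastic. For $x\in A$ and $t\le\tau(x)+1/k$ we have $M(x,t)\le0$, so $f\ge0$ a.e. on this set. By density, (3.5) and (3.4), $W\ge0$. This contradicts (3.3).

Suppose the solution is binary. For a.e. $x\in A$, the only jump of $f(x,\cdot)$ occurs at $\tau(x)$, so $f(x,t)=h_1$ for $t<\tau(x)$. By density, (3.5) and (3.4), $W=h_1$ on $\{s<-Ck^2|y|^2\}$. This contradicts $\operatorname{ess\,sup}_Ow<h_1$. ∎

**Lemma 7.** *Let $N$ be $\mathbb R^d$ or a bounded open set. Suppose that $F(w)$ is subcaloric in $N\times(0,T)$, that $w^-(\cdot,t)\to0$ in $L^1_{\rm loc}(N)$ as $t\to0$, and that $w\ge0$ in a fixed neighbourhood of $\partial N$. Then (1.2) holds.*

*Proof.* The function $\mathbf 1_NF(w)$ is bounded and subcaloric in $Q_T$, with zero initial trace. So it vanishes. Hence $w\ge0$ and $M=u$ over $N$. Now use (W1) and the fact that $f=0$ a.e. on $\{u=0\}$. ∎

## 4. Proof of Theorem 2

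**The transverse zone.** This step is needed only in case (L), and its constants may depend on $\varphi$. Put $S=\{x:\operatorname{dist}(x,\mathbb R^d\setminus N)\le\delta\}$. Decrease $\delta$ so that $\nabla\varphi\ne0$ on $S\cap\{\varphi=0\}$.

Cover this compact set by finitely many open cubes, on each of which some partial derivative of $\varphi$ is bounded away from zero. There are $\kappa>0$ and $T\le1$ such that every weak solution has two properties:

- $|u|\ge\kappa$ on the part of $S$ outside the cubes;
- in each cube, $u$ is monotone in the distinguished coordinate with slope at least $\kappa$ in absolute value, and hence so is $M$.

In a cube, $\{|M(\cdot,t)|\le\rho\}$ therefore meets each line in the distinguished direction in length at most $2\rho/\kappa$. So $\{M=0\}$ is null over $S$, and
$$P_s\mathbf 1_{S\cap\{|M(\cdot,t)|\le\rho\}}\le C\rho/\sqrt s\qquad(s,t\le T,\ \rho>0).\tag{4.1}$$

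By Lemma 5, $\mu_x((t_1,t_2])>0$ forces $|M(x,t_2)|\le C(t_2-t_1)$. So the restriction of $\mu$ to a cube has bounded density once the distinguished coordinate is integrated out. Its potential is at most $C\int_0^t(t-s)^{-1/2}ds\le C\sqrt t$.

Now consider points within $\delta/2$ of $\partial N$. There the potential of the part of $\mu$ outside $S$ is small by (2.2). Also $P_tw_*\ge\delta-o(1)$, since $w_*=w_0$ a.e. on $S$. After decreasing $T$, (2.1) shows that every weak solution satisfies
$$w\ge0\quad\text{within distance }\delta/2\text{ of }\partial N.\tag{4.2}$$

**Inelastic solutions satisfy (1.2).** Off $\{\varphi=0\}$ we have $w_*=w_0$. On $\{\varphi=0\}$ we have $w_*=f(\cdot,0+)$ a.e.

Suppose $\varphi(x)=0$ and $x$ is a Lebesgue point of $w_*$ with $w_*(x)=f(x,0+)<0$. For small $t$, (2.1) gives $u(x,t)\le\int_0^tP_sw_*(x)\,ds<0$. So $M(x,t)=0$ while $f(x,t)<0$. By (1.1), such $x$ form a null set.

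Thus $w_*\ge0$ a.e. in $N$. Proposition 6, (4.2) and Lemma 7 give (1.2).

**Uniqueness and stability.** Let $(u,f)$ and $(\tilde u,\tilde f)$ both satisfy (1.2), with $\varphi-\tilde\varphi$ bounded. Put $\rho=\|u-\tilde u\|_\infty<\infty$.

Over $N$ we have $(f-\tilde f)(u-\tilde u)\le0$, because $H$ is nonincreasing. Elsewhere, $f=\tilde f$ unless $|M|\le\rho$. Kato's inequality gives
$$\mathcal L|u-\tilde u|\le\lambda\,\mathbf 1_{\{x\notin N,\ |M|\le\rho\}}.$$
In case (G) the right side vanishes, so $\rho\le\|\varphi-\tilde\varphi\|_\infty$. In case (L) we argue as in [8]: by (4.1), $\rho\le\|\varphi-\tilde\varphi\|_\infty+C\sqrt T\rho$. Take $C\sqrt T\le1/2$.

**Existence.** We regularize the relay, in the spirit of [14]. Choose smooth nonincreasing functions $H_k$ with $H_k(0)=0$ and $H_k=H$ outside $(-1/k,1/k)$. The contraction principle gives a global solution of
$$\mathcal Lu_k=f_k:=H_k(M_k),\qquad u_k(0)=\varphi,$$
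where $M_k$ is the running maximum of $u_k$.

Put $w_k=\partial_tu_k$. Since $\partial_tM_k=w_k^+\mathbf 1_{\{u_k=M_k\}}$ a.e.,
$$\mathcal Lw_k=-b_kw_k^+,\qquad 0\le b_k\le C_k,$$
and $b_k$ can be taken to vanish where $|u_k|>1/k$.

Formula (2.1) bounds $w_k$ from above, uniformly in $k$. It then bounds $w_k$ from below on finite time intervals, since $b_kw_k^+$ is bounded. The equation shows that $w_k$, $w_k^-$ and $F(w_k)$ are subcaloric. In particular $w_k^-\le P_t\bigl[(\Delta\varphi+H_k(\varphi))^-\bigr]$, so the $w_k$ are uniformly bounded.

Along a subsequence, $u_k\to u$ locally uniformly, $w_k\to w$ in $L^1_{\rm loc}$, and $f_k\rightharpoonup f$. The limit satisfies (W1) and (W2). Moreover $F(w)$ is subcaloric and $w^-\le P_t(w_0^-)$.

Now (4.2) and Lemma 7 give (1.2). This implies (1.1) over $N$, and $\{M=0\}$ is null elsewhere. So the limit is inelastic.

Finally, assume (G) and $\varphi\le0$. Then $u^+$ is bounded and subcaloric with zero initial data, so $u\le0$, and (1.2) becomes (1.3). This solution is inelastic for every value of $h_2$. By uniqueness it does not depend on $h_2$. ∎

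## 5. Proof of Theorem 1

### 5.1 Nonexistence

Suppose a binary solution exists. Choose a ball $B$ centred at $x_0$ and $\delta>0$ such that
$$\varphi<0\ \text{ on }\overline{2B}\setminus\{x_0\},\qquad 2\delta\le\Delta\varphi+h_1\le h_1-2\delta\ \text{ on }2B.$$
Then $w_*=\Delta\varphi+h_1$ a.e. in $2B$. After decreasing $T$, we have $\delta\le P_tw_*\le h_1-\delta$ on $\frac32B$, and $u<0$ on $2B\setminus\frac12B$.

By (2.1) and (2.2), for small $T$ we have $w\le h_1-\delta$ over $B$ and $w\ge0$ near $\partial B$. Proposition 6 and Lemma 7 give $f=H(u)$ in $B\times(0,T)$. The maximum principle then gives $u\le0$ there.

Since $H(0)=0\notin\{h_1,-h_2\}$, it follows that $f=h_1$ a.e. over $B$. So $\mu$ has no mass over $2B$. By (2.1) and (2.2), $w\ge\delta/2$ over $B$ for small times. Then $u(x_0,t)>0$, a contradiction.

### 5.2 The self-similar solution

Let $\varphi=-c|x|^2$. Put $\omega=h_1-2dc$, $\xi=a^{-1/2}$ and $E(\rho)=\int_\rho^\infty y^{1-d}e^{-y^2/4}dy$. Define
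$$w(x,t)=\omega\Bigl(1-\frac{E(|x|/\sqrt t)}{E(\xi)}\Bigr)^{+},\qquad U=\varphi+\int_0^tw\,ds .$$
The function $w$ is Frank's solution of the supercooled Stefan problem [6]. It is caloric off the sphere $|x|=\xi\sqrt t$ and has initial value $\omega$.

The substitution $y^2=\xi^2+4s$ turns (1.4) into $-\omega E'(\xi)/E(\xi)=h_1\xi/2$. So the jump of $\partial_rw$ across the sphere equals $h_1$ times the speed of the sphere. This says that $\mathcal Lw=\partial_t\bigl(h_1\mathbf 1_{\{t<a|x|^2\}}\bigr)$. Integrating in time gives $\mathcal LU=h_1\mathbf 1_{\{t<a|x|^2\}}$.

Inside the sphere, $U$ is stationary, radial and harmonic, and it vanishes at the origin. Hence $U=0$ there. Outside the sphere, $U$ increases strictly in time until it reaches $0$. So $U$ is the solution of Theorem 2, and
$$\{U=0\}=\{t\ge a|x|^2\}.\tag{5.1}$$

### 5.3 Nonuniqueness

The mechanism resembles the "spontaneous precipitation" of [5]. Fix $t_1\in[1,2]$. Let $B=\{a|x|^2\le t_1\}$ and $\rho=\operatorname{dist}(x,B)$. The formula for $U$ gives $U(\cdot,t_1)\le-c_1\rho^2$ and $U_t(\cdot,t_1)\le C\rho$, with $c_1>0$.

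Follow $U$ up to time $t_1$. Afterwards set $f=-h_2$ on $B$ and $f=h_1$ outside $B$. Then $u_t(\cdot,t_1+s)=P_s\bigl(U_t(\cdot,t_1)-h_2\mathbf 1_B\bigr)$, so
$$u(x,t_1+s)\le-c_1\rho^2+Cs(\rho+\sqrt s)-h_2\int_0^sP_{s'}\mathbf 1_B(x)\,ds'.$$
For small $s$ and $\rho\ge\sqrt s$, the first term dominates the second. For $\rho\le\sqrt s$, the integral is at least $c_2s$ with $c_2>0$, and the third term dominates the second.

So $u<0$ for $0<s\le s_0$, with $s_0\in(0,1)$ independent of $t_1$. Each $t_1\in(1,1+s_0)$ thus gives a different weak solution on $Q_{1+s_0}$. Parabolic scaling gives the same on every $Q_T$. ∎

## 6. The lattice

Extend lattice functions as constants on cells. Write $\mathcal L_\varepsilon=\partial_t-\Delta_\varepsilon$ and $P^\varepsilon_t=e^{t\Delta_\varepsilon}$.

We use the standard discrete gradient estimate, Harnack inequality and local central limit theorem [12]. We also use two Liouville theorems that follow from them: nonnegative harmonic functions on $\mathbb Z^d$ are constant, and so are bounded caloric functions on $\mathbb Z^d\times\mathbb R$.

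### 6.1 Compactness, and the case $h_2=0$

Since $|u^\varepsilon-\varphi|\le Ct$, only finitely many nodes switch in bounded time. So the solution is defined from one switching to the next. The source is nonpositive where $u^\varepsilon>\delta_\varepsilon$, hence $u^\varepsilon\le\delta_\varepsilon$.

The velocity $v=\dot u^\varepsilon$ is
$$v(t)=P_t^\varepsilon(\Delta_\varepsilon\varphi+h_1)-\lambda\sum_{x:\,t_x\le t}P^\varepsilon_{t-t_x}\mathbf 1_x .\tag{6.1}$$
If $t_x>0$, then $v(x,t_x-)\ge0$, so $v(x,t_x)\ge-\lambda$. The maximum principle between switchings gives
$$|v|+|\Delta_\varepsilon u^\varepsilon|\le C\quad\text{for all times}.\tag{6.2}$$

Thus every sequence $\varepsilon\to0$ has a subsequence along which $u^\varepsilon\to u\le0$ locally uniformly and $f^\varepsilon\rightharpoonup f$. Switching occurs only where $0\le u^\varepsilon\le\delta_\varepsilon$, so $(u,f)$ is a weak solution.

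If $h_2=0$, every weak solution is inelastic. Theorem 2 then proves Theorem 3 under hypothesis 1.

### 6.2 Hypothesis 2 implies hypothesis 3

For a switching node $x$, consider
$$\psi(n)=\frac{\delta_\varepsilon-u^\varepsilon(x+\varepsilon n,t_x)}{\delta_\varepsilon},\qquad n\in\mathbb Z^d.$$
We have $\psi\ge0$, $\psi(0)\le1$ and $|\Delta_1\psi|\le C\varepsilon^2/\delta_\varepsilon\to0$. So these functions are locally bounded. Every limit is nonnegative and harmonic, hence constant. Thus $\psi(m)-\psi(0)\to0$ for each fixed $m$, uniformly in $x$.

Suppose $x=\varepsilon n$ is $L$-crowded by $y=\varepsilon(n+m)$. Then (6.2) gives
$$|\beta_y-\beta_x|\le o(\delta_\varepsilon)+CL\varepsilon^2=o(\delta_\varepsilon).$$
So $|\zeta_{n+m}-\zeta_n|=o(1)$, uniformly over such nodes, for some $m$ with $0<|m|\le L$.

For fixed $m\ne0$, the density of $\{n:|\zeta_{n+m}-\zeta_n|\le\eta\}$ tends to $0$ with $\eta$. For i.i.d. variables this follows from the ergodic theorem. For fractional parts the set is empty once $\eta$ is small. Hypothesis 3 follows.

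### 6.3 Uncrowded switchings cause no rebound

**Lemma 8.** *Under hypothesis 3, there are $\sigma=\sigma_\varepsilon\to0$ such that $V=(u^\varepsilon(\cdot,t+\sigma)-u^\varepsilon(\cdot,t))/\sigma$ satisfies $V^-(\cdot,0)\to0$ in $L^1_{\rm loc}$ and*
$$\mathcal L_\varepsilon V\le0,\qquad\mathcal L_\varepsilon F(V)\le e^\varepsilon,\qquad\int_0^\infty\!\!\int_{B_R}|e^\varepsilon|\to0\quad\text{for every }R.$$

*Proof.* First take $\sigma=k\varepsilon^2$ with $k$ fixed. We have $\mathcal L_\varepsilon V=-\lambda\sigma^{-1}\mathbf 1_{[t_x-\sigma,t_x)}(t)$. As in (2.4), on this time interval
$$V^-(x,t)\le d_x:=\sigma^{-1}\max_{0\le s\le\sigma}\bigl(\beta_x-u^\varepsilon(x,t_x+s)\bigr)\le C .$$
Put $d_x=0$ if $x$ never switches. By convexity of $F$, we may take $e^\varepsilon=\lambda d_x\sigma^{-1}\mathbf 1_{[t_x-\sigma,t_x)}$.

For every $L$, only $o(\varepsilon^{-d})$ nodes switch by time $L\varepsilon^2$. Indeed, they lie in a fixed ball. For any $L'\ge L$, those that are not $L'$-crowded are $L'\varepsilon$-separated, and $L'$ is arbitrary. Since $\Delta_\varepsilon\varphi+h_1\ge-o(1)$, formula (6.1) now gives $V^-(\cdot,0)\to0$ in $L^1_{\rm loc}$.

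Next let $L>k$, and suppose $x$ switches after time $L\varepsilon^2$ and is not $L$-crowded. Remove its own contribution from the velocity:
$$\tilde v=v+\lambda\mathbf 1_{\{t\ge t_x\}}P^\varepsilon_{t-t_x}\mathbf 1_x .$$
This function is uniformly bounded. It solves the homogeneous lattice heat equation for $|y-x|\le L\varepsilon$ and $|t-t_x|<L\varepsilon^2$. Also $\tilde v(x,t_x)=v(x,t_x-)\ge0$.

By compactness in lattice units and Liouville's theorem, $\tilde v(x,t_x+s)\ge-\eta_k(L)$ for $0\le s\le\sigma$. Here $\eta_k(L)\to0$ as $L\to\infty$, independently of $x$ and $\varepsilon$. Since $P_s^\varepsilon\mathbf 1_x(x)\le C\varepsilon/\sqrt s$, integration gives
$$d_x\le\eta_k(L)+Ck^{-1/2}.$$

The other switching nodes in $B_R$ number $o(\varepsilon^{-d})$. Letting $\varepsilon\to0$ and then $L\to\infty$, we obtain
$$\limsup_{\varepsilon\to0}\ \varepsilon^d\sum_{|x|\le R}d_x\le CR^dk^{-1/2}.$$
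Now let $k=k_\varepsilon\to\infty$ sufficiently slowly. ∎

*Proof of Theorem 3 under hypothesis 3.* By Lemma 8, every weak-star limit of $F(V)$ is nonnegative, bounded and subcaloric, with zero initial trace. So it vanishes, and $V^-\to0$ in $L^2_{\rm loc}$.

Since $V\rightharpoonup u_t$, the limit found in §6.1 has $u_t\ge0$. Then $M=u$, so $f=0$ a.e. on $\{M=0\}$. The limit is inelastic and equals $U$ by Theorem 2. ∎

### 6.4 Proof of Theorem 4

The function $t\mapsto\int_Bf^\varepsilon(x,t)\,dx$ is monotone. So Theorem 3 and (5.1) give
$$\int_Bf^\varepsilon(x,t)\,dx\to0\qquad\text{for every ball $B$ and every fixed }t>a\sup_B|x|^2.\tag{6.3}$$
Equivalently, the fraction of nodes in $B$ that have switched by such a time tends to $\theta$.

We must exclude a positive fraction of later switchings. If $h_2=0$, then $\theta=1$ and there is nothing to prove. So assume hypothesis 3, and suppose that along a sequence the final fraction in $B$ is at least $\theta+\eta$, with $\eta>0$.

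Let $T_\varepsilon$ be the last switching time in $B$. By (6.3), $T_\varepsilon\to\infty$. Shift time by $T_\varepsilon$. The functions $\delta_\varepsilon-u^\varepsilon$ are nonnegative and are at most $\delta_\varepsilon$ at some point of $B\times\{0\}$. By (6.2), Harnack's inequality and the gradient estimate, a subsequence converges locally uniformly.

We obtain $u\le0$ on $\mathbb R^d\times\mathbb R$ with $\mathcal Lu=f$ and $u(x_*,0)=0$ for some $x_*$. By (6.3) and monotonicity, $f\le0$. By assumption,
$$\int_Bf(x,t)\,dx\le-\lambda\eta|B|\qquad\text{for a.e. }t>0.\tag{6.4}$$

The strong maximum principle gives $u\equiv0$ for $t\le0$. So the shifted functions $V$ tend weakly to $0$ for $t<0$. Since $\mathcal L_\varepsilon V\le0$,
$$V(\cdot,t)\le\int_1^2P^\varepsilon_sV(\cdot,t-s)\,ds .$$
For $t<0$ the right side tends to $0$ pointwise, by the local central limit theorem. Hence $V^+\to0$ in $L^1_{\rm loc}(\{t<0\})$, and so does $V^-=V^+-V$.

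The error bound in Lemma 8 is unaffected by time shifts. So every weak-star limit of $F(V)$ is subcaloric on $\mathbb R^{d+1}$ and vanishes for $t<0$. It therefore vanishes identically. Thus $u_t\ge0$, which forces $u\equiv0$ and $f\equiv0$. This contradicts (6.4), so the final fraction tends to $\theta$.

It remains to locate the switching times. The bound $t_x\ge a|x|^2-\eta$ holds for every node in $B$ once $\varepsilon$ is small, by uniform convergence and (5.1).

For the upper bound, cover $B$ by finitely many balls $B'$ on which $a|x|^2$ varies by less than $\eta/2$. In each of them, the fraction switched by time $a\sup_{B'}|x|^2+\eta/2$ tends to $\theta$, and so does the final fraction. Hence only $o(\varepsilon^{-d})$ nodes of $B$ switch after time $a|x|^2+\eta$. ∎
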